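\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\Z{{\mathbb Z}}
\newcommand\Q{{\mathbb Q}}
\newcommand\R{{\mathbb R}}
\newcommand\G{{\Gamma}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Disappearing Baumslag-Solitar Subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that containing a Baumslag-Solitar subgroup is not a quasi-isometry invariant of finitely generated groups. The examples are coarse line bundles over a wreath product with non-amenable torsion lamps. Over this base, every expanding holonomy gives the same total space up to quasi-isometry.
\end{abstract}

\maketitle

\section*{Introduction}

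The Baumslag-Solitar groups
$$BS(m,n)=\langle a,t \mid ta^mt^{-1}=a^n\rangle, \qquad mn\neq 0,$$
which include $\Z^2$, are the standard algebraic obstruction to hyperbolicity. Hyperbolicity is a quasi-isometry invariant, and this paper concerns whether the obstruction is one as well. If a finitely generated group is quasi-isometric to a group with a Baumslag-Solitar subgroup, must it have such a subgroup itself? To our knowledge this was open.

For groups quasi-isometric to a Baumslag-Solitar group the answer is yes, by the rigidity of $\Z^2$ and the theorems of Farb and Mosher \cite{FM2} and of Mosher, Sageev and Whyte \cite{MSW}. Brady \cite{Brady} and Italiano, Martelli and Migliorini \cite{IMM} constructed finitely presented non-hyperbolic groups without Baumslag-Solitar subgroups. These lie in hyperbolic groups, so by a theorem of Hume and Sisto \cite{HS} they contain no coarse copy of $BS(1,2)$.

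The closest earlier result in the other direction is Whyte's classification of the higher Baumslag-Solitar groups \cite{WhyteBS}. It shows that a quasi-isometry can change \emph{which} Baumslag-Solitar groups occur. For example, $BS(2,4)$ contains $BS(1,2)$ and is quasi-isometric to $BS(2,3)$, which does not. This flexibility comes from a free group acting along the level sets of a height function on a tree. The same free group produces copies of $\Z^2$, so the obstruction never disappears altogether.

Our point of view is that the flexibility can instead be supplied by a torsion group. Let $K$ be a finitely generated group and let $\lambda=p/q>1$ be a rational number in lowest terms. Put
$$\G_\lambda=\Big(\Z[\tfrac1{pq}]\times \bigoplus_{\Z}K\Big)\rtimes \Z,$$
where the generator of $\Z$ multiplies the first factor by $\lambda$ and shifts the second. When $K$ is trivial the geometry remembers the arithmetic of $\lambda$: the groups $BS(1,m)$ and $BS(1,n)$, for $m,n\ge2$, are quasi-isometric only if $m$ and $n$ have a common power \cite{FM1}. For suitable $K$ it does not.

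\begin{theorem}\label{thm:flexible}
Let $K$ be a finitely generated non-amenable group which is quasi-isometric to $K\times K$. Then the groups $\G_\lambda$, for $\lambda>1$ rational, are all bilipschitz equivalent.
\end{theorem}

There are torsion groups satisfying these hypotheses. This gives our main result.

\begin{theorem}\label{thm:main}
There is a finitely generated group $G$ with the following properties.
\begin{enumerate}
\item No subgroup of $G$ is isomorphic to, or even maps onto, a Baumslag-Solitar group.
\item For every $n\ge 2$, the group $G$ is bilipschitz equivalent to a finitely generated group which has $BS(1,n)$ as a retract.
\end{enumerate}
In particular, containing a Baumslag-Solitar subgroup is not a quasi-isometry invariant.
\end{theorem}

Many properties are shown not to be geometric by exhibiting two groups with a common Cayley graph. That is impossible for a pair as in theorem \ref{thm:main}, so ``bilipschitz'' cannot be improved to ``isometric''.

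\begin{theorem}\label{thm:closing}
Let $G$ and $H$ act freely, with finite quotients, on the same connected locally finite graph. If $H$ contains $BS(1,n)$ with $n\ge2$, then $G$ contains $BS(1,n^k)$ for some $k\geq 1$.
\end{theorem}

We do not settle the problem among finitely presented groups or among torsion free groups, nor the analogous problem for $\Z^2$ alone. See the end of section \ref{sec:applications}.

\subsection{Notation}

Graphs are connected, but need not be locally finite. We identify a graph with its vertex set, given the path metric, and a finitely generated group with a Cayley graph whose edges are given by right multiplication. A map of graphs is Lipschitz as soon as it sends adjacent vertices to vertices at uniformly bounded distance. It is a quasi-isometry if, in addition, there is a Lipschitz map in the other direction such that both compositions are at bounded distance from the identity.

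We will use the following theorem three times.

\begin{theorem}[Whyte \cite{WhyteAm}]\label{thm:bijection}
Every quasi-isometry between finitely generated non-amenable groups is at bounded distance from a bilipschitz bijection.
\end{theorem}

\section{Line Bundles}\label{sec:bundles}

We first reduce the geometry of $\G_\lambda$ to that of a graph with a height function. Comparing bundles by means of a quasi-isometry of their bases which respects the holonomy is the method of \cite{WhyteBS} and \cite{WhyteCB}. We need only the case of one dimensional fibers, where it is easily made explicit.

\begin{defn}
Let $B$ be a graph and $\ell:B\to\R$ a Lipschitz function. The {\bf line bundle} $X(B,\ell)$ is the graph with vertex set $\R\times B$ and two kinds of edges:
\begin{itemize}
\item a {\bf fiber edge} from $(x,b)$ to $(x',b)$ whenever $0<|x-x'|\le e^{\ell(b)}$;
\item a {\bf base edge} from $(x,b)$ to $(x,b')$ whenever $b$ and $b'$ are adjacent.
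\end{itemize}
\end{defn}

\begin{lemma}\label{lem:basechange}
Let $F:B\to B'$ be a quasi-isometry such that $\ell'\circ F-\ell$ is bounded. Then $(x,b)\mapsto(x,F(b))$ is a quasi-isometry from $X(B,\ell)$ to $X(B',\ell')$.
\end{lemma}

\begin{proof}
Suppose $|\ell'\circ F-\ell|\le C$. The ends of a fiber edge are sent to points at distance at most $\lceil e^C\rceil$. The ends of a base edge are sent to points at distance at most the Lipschitz constant of $F$. So the map is Lipschitz.

Let $\bar F$ be a coarse inverse of $F$. As $\ell'$ is Lipschitz, $\ell'\circ F\circ\bar F-\ell'$ is bounded, and hence so is $\ell\circ \bar F-\ell'$. Therefore $(x,b')\mapsto (x,\bar F(b'))$ is also Lipschitz. Both compositions move every point along a bounded number of base edges.
\end{proof}

{\bf Example: bundles over a wreath product.}
Fix a finite symmetric generating set $S$ of $K$ and let $W=K\wr\Z$. Its elements are pairs $(\omega,n)$, where $\omega:\Z\to K$ is finitely supported and $n\in\Z$. The standard Cayley graph has two kinds of edges. A {\bf lamp edge} at $(\omega,n)$ multiplies $\omega(n)$ on the right by an element of $S$. A {\bf step edge} joins $(\omega,n)$ to $(\omega,n+1)$. The {\bf height} $h(\omega,n)=n$ is Lipschitz, so for each real $\tau>0$ we have a bundle $X(W,\tau h)$.

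\medskip

{\bf Example: the groups $\G_\lambda$.}
Write $A=\Z[\frac1{pq}]$. Since $p$ and $q$ are coprime, $A$ is generated as a group by the powers $\lambda^n$, $n\in\Z$. The elements of $\G_\lambda=A\rtimes W$ are triples $(x,\omega,n)$, and $\G_\lambda$ is generated by the generators of $W$ together with the element $a=1\in A$. In the resulting Cayley graph, lamp edges and step edges leave $x$ unchanged, while right multiplication by $a$ replaces $x$ by $x+\lambda^n$.

Let $B_\lambda$ be the graph obtained by collapsing each left coset of $\langle a\rangle$ to a point. Its vertices are the triples $(c,\omega,n)$, where $c$ is a coset of $\lambda^n\Z$ in $A$. A lamp edge changes $\omega(n)$ as before. A step edge joins $(c,\omega,n)$ to $(c',\omega,n+1)$ exactly when $c\cap c'\neq\emptyset$. We again write $h$ for the last coordinate.

\begin{lemma}\label{lem:model}
The group $\G_\lambda$ is quasi-isometric to $X(B_\lambda,(\log\lambda) h)$.
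\end{lemma}

\begin{proof}
Define
$$\iota(x,\omega,n)=\big(x,(x+\lambda^n\Z,\omega,n)\big).$$
This map sends edges to edges. In the other direction, let $\rho$ send $(y,(c,\omega,n))$ to $(x,\omega,n)$, where $x$ is the least element of $c$ with $x\ge y$. Then $\rho\iota$ is the identity and $\iota\rho$ moves each point by at most $1$. It remains to see that $\rho$ is Lipschitz.

Along a fiber edge $y$ changes by at most $\lambda^n$, so $x$ changes by $0$ or $\pm\lambda^n$. A base edge over a lamp edge is sent to a lamp edge.

Finally, consider the base edge joining $(y,(c,\omega,n))$ to $(y,(c',\omega,n+1))$. The set $c\cap c'$ is a coset of
$$\lambda^n\Z\cap\lambda^{n+1}\Z=p\lambda^n\Z=q\lambda^{n+1}\Z,$$
so it contains a point $z$ with $y\le z<y+p\lambda^n$. The image of the first vertex is within $p$ of $(z,\omega,n)$, and the image of the second is within $q$ of $(z,\omega,n+1)$. The two images are therefore at distance at most $p+q+1$.
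\end{proof}

\section{Bundles over Wreath Products}

The bundle of lemma \ref{lem:model} depends on $\lambda$ in two ways. The branching of its base depends on $p$ and $q$, and its fibers expand at the rate $\log\lambda$. Each hypothesis of theorem \ref{thm:flexible} removes one of these.

Both arguments transform a lamp configuration one site at a time, as in Dyubina's work on wreath products \cite{Dyubina}. Genevois and Tessera \cite{GT} use non-amenability of the base of a wreath product to change the sizes of finite lamps. Here it is the lamps which are non-amenable.

\subsection{Absorbing the branching}

We need coordinates on the cosets $c$. For an integer $k\ge1$, not necessarily prime, let $\Z_k=\varprojlim \Z/k^j\Z$ and $\Q_k=\Z_k[\frac1k]$. These are the zero ring when $k=1$. Since $q$ is a unit in $\Z_p$ and $p$ is a unit in $\Z_q$, every $x\in A$ has unique expansions
$$x=\sum_{i\in\Z} u_i(x)\,p^{i}\ \hbox{ in }\Q_p,\qquad x=\sum_{i\in \Z} v_i(x)\,q^{-i}\ \hbox{ in }\Q_q,$$
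with $0\le u_i(x)<p$ and $0\le v_i(x)<q$, where $u_i(x)=0$ for $i\ll0$ and $v_i(x)=0$ for $i\gg0$.

\begin{lemma}\label{lem:digits}
For all $m,n\in\Z$, the map
$$x\mapsto\big((u_i(x))_{i<m},(v_i(x))_{i>n}\big)$$
induces a bijection from $A/p^mq^{-n}\Z$ to the set of all such strings of digits which have finitely many non-zero terms.
\end{lemma}

\begin{proof}
These strings parametrize $\Q_p/p^m\Z_p\times\Q_q/q^{-n}\Z_q$. For $N\ge |m|,|n|$, the Chinese remainder theorem shows that
$$(pq)^{-N}\Z\longrightarrow p^{-N}\Z_p/p^m\Z_p\times q^{-N}\Z_q/q^{-n}\Z_q$$
is onto with kernel $p^mq^{-n}\Z$. Now take the union over $N$.
\end{proof}

Taking $m=n$, a coset $c$ of $\lambda^n\Z$ consists of one digit $u_i$ at each site $i<n$ and one digit $v_i$ at each site $i>n$. If $c'$ is a coset of $\lambda^{n+1}\Z$, then
\begin{equation}\label{eq:meet}
c\cap c'\ne\emptyset \iff \hbox{$c$ and $c'$ have the same digit at every $i\notin\{n,n+1\}$.}
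\end{equation}
The condition is clearly necessary. If it holds, apply lemma \ref{lem:digits} with $m=n+1$ to find $x$ having the digits $u_i$, $i\le n$, of $c'$ and the digits $v_i$, $i\ge n+1$, of $c$. Then $x\in c\cap c'$.

We now store each digit in the lamp at the same site. Non-amenability lets us do this while moving that lamp only a bounded distance.

\begin{proposition}\label{prop:absorb}
If $K$ is non-amenable, there is a height preserving bilipschitz bijection $\Phi:B_\lambda\to W$.
\end{proposition}

\begin{proof}
Apply theorem \ref{thm:bijection} to the projections $K\times\Z/p\Z\to K$ and $K\times \Z/q\Z\to K$. We obtain bijections
$$\alpha:K\times\{0,\dots,p-1\}\to K,\qquad \beta:K\times\{0,\dots,q-1\}\to K$$
and a constant $D$ such that $d(\alpha(k,u),k)\le D$ and $d(\beta(k,v),k)\le D$ for all $k,u,v$. After composing each with a transposition of $K$ and increasing $D$, we may assume $\alpha(1,0)=\beta(1,0)=1$.

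If $c$ has digits $u_i$ and $v_i$, put $\Phi(c,\omega,n)=(\eta,n)$, where
$$\eta(i)=\begin{cases}\alpha(\omega(i),u_i)& i<n,\\ \omega(i)& i=n,\\ \beta(\omega(i),v_i)& i>n.\end{cases}$$
By our normalization, $\eta$ has finite support exactly when $\omega$ and the string of digits both do. So lemma \ref{lem:digits} shows that $\Phi$ is a bijection. Both $\Phi$ and $\Phi^{-1}$ send lamp edges to lamp edges, and only step edges need to be considered.

Let $(c,\omega,n)$ and $(c',\omega,n+1)$ be adjacent, with images $(\eta,n)$ and $(\eta',n+1)$. By \eqref{eq:meet}, $\eta$ and $\eta'$ agree outside $\{n,n+1\}$. At the two remaining sites,
$$\eta(n)=\omega(n),\qquad d(\eta'(n),\omega(n))\le D,$$
$$\eta'(n+1)=\omega(n+1),\qquad d(\eta(n+1),\omega(n+1))\le D.$$
Starting from $(\eta,n)$, we can correct the lamp at $n$, take one step, and correct the lamp at $n+1$. So the images are at distance at most $2D+1$.

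Conversely, let $(c,\omega,n)$ and $(c',\omega',n+1)$ be the preimages of $(\eta,n)$ and $(\eta,n+1)$. At a site $i<n$, the lamp and digit of both preimages are given by $\alpha^{-1}(\eta(i))$. At a site $i>n+1$, both are given by $\beta^{-1}(\eta(i))$. Hence $\omega$ and $\omega'$ agree outside $\{n,n+1\}$, and $c\cap c'\ne\emptyset$ by \eqref{eq:meet}. For $i\in\{n,n+1\}$, one of $\omega(i)$ and $\omega'(i)$ equals $\eta(i)$ and the other is within $D$ of it. So we can correct the lamp at $n$, take the step edge from $c$ to $c'$, and correct the lamp at $n+1$. This path also has length at most $2D+1$.
\end{proof}

\subsection{Rescaling the height}

\begin{proposition}\label{prop:rescale}
Suppose $K$ is bilipschitz equivalent to $K\times K$. For every real $s>0$ there is a quasi-isometry $F:W\to W$ such that $h\circ F-sh$ is bounded.
\end{proposition}

\begin{proof}
The set of $s$ for which this holds is closed under products and inverses, so we may assume $1\le s\le2$. Put $m_n=\lfloor sn\rfloor$. The sets
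$$I_n=\{m\in\Z: m_n\le m<m_{n+1}\}$$
partition $\Z$, and each has one or two elements.

Fix an $L$-bilipschitz bijection $\sigma:K\to K\times K$, where $K\times K$ has the sum metric. After a left translation, $\sigma(1)=(1,1)$. Given a configuration $\omega$, define $\Sigma\omega$ by letting its restriction to $I_n$ be $\omega(n)$ if $|I_n|=1$, and $\sigma(\omega(n))$ if $|I_n|=2$. Then $\Sigma$ is a bijection of the set of finitely supported configurations. Set
$$F(\omega,n)=(\Sigma\omega,m_n),\qquad \bar F(\eta,m)=(\Sigma^{-1}\eta,n)\quad\hbox{for } m\in I_n.$$
The composition $\bar FF$ is the identity, and $F\bar F$ moves points by at most $1$.

The map $F$ sends the ends of a step edge to points at distance at most $2$. A lamp edge at height $n$ changes $\Sigma\omega$ only on $I_n$, by a total distance of at most $L$, so its ends are sent to points at distance at most $L+2$.

The map $\bar F$ sends the ends of a step edge to points at distance at most $1$. A lamp edge at a height $m\in I_n$ changes $\Sigma^{-1}\eta$ only at $n$, and by at most $L$. Thus both maps are Lipschitz, and $F$ is a quasi-isometry. Finally, $|h\circ F-sh|\le1$.
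\end{proof}

\begin{proof}[Proof of theorem \ref{thm:flexible}]
By theorem \ref{thm:bijection}, $K$ is bilipschitz equivalent to $K\times K$, so both propositions apply. Lemma \ref{lem:model}, proposition \ref{prop:absorb} and lemma \ref{lem:basechange} show that $\G_\lambda$ is quasi-isometric to $X(W,(\log\lambda)h)$.

Given a second rational number $\mu>1$, apply proposition \ref{prop:rescale} with $s=\log\lambda/\log\mu$. The function $(\log\mu)\,h\circ F-(\log\lambda)h$ is bounded. By lemma \ref{lem:basechange}, $X(W,(\log\lambda)h)$ is quasi-isometric to $X(W,(\log\mu)h)$. So $\G_\lambda$ and $\G_\mu$ are quasi-isometric. Both contain $K$ and are therefore non-amenable, so theorem \ref{thm:bijection} makes them bilipschitz equivalent.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Torsion lamps}

Our lamp group is a permutational wreath product over Grigorchuk's group, of the kind studied by Bartholdi and Erschler \cite{BE}.

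\begin{lemma}\label{lem:lamp}
There is a finitely generated non-amenable torsion group $K$ which has a finite index subgroup isomorphic to $K\times K$.
\end{lemma}

\begin{proof}
We use the following standard facts about the first Grigorchuk group $\mathcal G$, acting on infinite binary sequences (see \cite[Chapter VIII]{dlH} and \cite{BE}).
\begin{itemize}
\item $\mathcal G$ is a finitely generated torsion group.
\item The set $\Omega$ of sequences which are eventually equal to $1$ is a single orbit of $\mathcal G$.
\item There is a finite index subgroup $N$ of $\mathcal G$ which contains $N\times N$ with finite index. Here $(g_0,g_1)$ acts by $0\xi\mapsto 0g_0(\xi)$ and $1\xi\mapsto 1g_1(\xi)$.
\end{itemize}

Let $C$ be the free Burnside group of rank $2$ and exponent $665$. It is non-amenable by a theorem of Adian \cite{Adian}. Put
$$K=\Big(\bigoplus_\Omega C\Big)\rtimes N.$$
Since $N$ is finitely generated and has finitely many orbits on $\Omega$, the group $K$ is finitely generated. It contains $C$, so it is non-amenable. It is an extension of a torsion group by a torsion group, so it is torsion. Finally $\Omega=0\Omega\sqcup1\Omega$, so the finite index subgroup $(\bigoplus_\Omega C)\rtimes(N\times N)$ is isomorphic to $K\times K$.
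\end{proof}

Let $Q_\lambda=A\rtimes\Z$. This is a retract of $\G_\lambda$, and the kernel of the retraction is $\bigoplus_\Z K$. Since $\lambda>1$, the centralizer in $Q_\lambda$ of any non-zero element of $A$ is $A$.

\begin{lemma}\label{lem:noBS}
If $K$ is a torsion group and $\lambda$ is not an integer, then no subgroup of $\G_\lambda$ maps onto a Baumslag-Solitar group.
\end{lemma}

\begin{proof}
Suppose $P\le \G_\lambda$ and $\pi:P\to BS(m,n)$ is onto. Baumslag-Solitar groups are torsion free, so $\pi$ kills $P\cap\bigoplus_\Z K$. We may therefore assume $P\le Q_\lambda$.

Put $P_0=P\cap A$. The group $P/P_0$ is cyclic and $BS(m,n)$ is not, so $\pi(P_0)$ is non-trivial. As $P_0$ is a subgroup of $\Q$, its proper quotients are torsion groups. Hence $\pi$ is injective on $P_0$. The normal subgroups $\ker\pi$ and $P_0$ then meet trivially, so they commute. This forces $\ker\pi\le P\cap A=P_0$, and $\pi$ is an isomorphism.

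Thus $BS(m,n)$ embeds in $Q_\lambda$. In particular it is solvable, so it is isomorphic to $BS(1,k)$ for some integer $k\ne0$. Let $b,s\in Q_\lambda$ be its generators, with $sbs^{-1}=b^k$.

If $k=1$, we have a copy of $\Z^2$ in $Q_\lambda$. It meets $A$ non-trivially and is therefore contained in $A$, which is impossible since $A\le\Q$. If $k\ne1$, the relation shows that $b$ has height zero. So $b$ is a non-zero element of $A$, and $k=\lambda^{h(s)}$. But $p$ and $q$ are coprime and both exceed $1$, so the only power of $\lambda$ which is an integer is $1$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}]
Take $K$ from lemma \ref{lem:lamp} and let $G=\G_{3/2}$. Lemma \ref{lem:noBS} gives the first assertion. By theorem \ref{thm:flexible}, $G$ is bilipschitz equivalent to $\G_n$ for every integer $n\ge2$, and $\G_n$ retracts onto $Q_n=BS(1,n)$.
\end{proof}

\subsection{Groups with a common Cayley graph}

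For theorem \ref{thm:closing} we use Willis's scale function \cite{Willis}. On a totally disconnected locally compact group this is a conjugation invariant function $\operatorname{sc}$ with positive integer values. It satisfies $\operatorname{sc}(x^j)=\operatorname{sc}(x)^j$ for $j\ge1$, and $x$ normalizes a compact open subgroup if and only if $\operatorname{sc}(x)=\operatorname{sc}(x^{-1})=1$.

\begin{proof}[Proof of theorem \ref{thm:closing}]
Let $L$ be the automorphism group of the graph, so that $G$ and $H$ are discrete cocompact subgroups of $L$. Let $a,t\in H$ be the generators of $BS(1,n)$. Since $a^{\pm1}$ is conjugate to its $n$th power, $\operatorname{sc}(a)=\operatorname{sc}(a^{-1})=1$. Thus $a$ normalizes a compact open subgroup $U$. Because $\langle a\rangle$ is discrete and infinite cyclic, it meets every compact subgroup trivially.

The set $G\backslash L/U$ is finite, so $Gt^iU=Gt^jU$ for some $i<j$. After replacing $G$ by $t^{-i}Gt^i$, we obtain an element $s\in G\cap t^kU$, where $k=j-i$. The same argument applies to the powers of $a$, and no further conjugation is needed because $a$ normalizes $U$. It gives $b\in G\cap a^mU$ for some $m\ge1$. Note that $b$ has infinite order.

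Put $M=n^k$ and $U'=t^kUt^{-k}$. The element $a^M$ normalizes both $U$ and $U'$, and $sbs^{-1}\in a^{mM}U'$. The subgroup $\langle a^M\rangle(U\cap U')$ has finite index in $\langle a^M\rangle U'$, so it contains $sb^rs^{-1}$ for some $r\ge1$. Since $\langle a\rangle\cap U'=1$, it follows that
$$x=sb^rs^{-1}\in a^{rmM}(U\cap U').$$
The element $y=b^{rM}$ also lies in $a^{rmM}U$. Hence all the elements $y^{-l}x^l$, $l\geq 1$, lie in the finite group $G\cap U$. Two of them coincide, so $x^e=y^e$ for some $e\ge1$. With $c=b^{re}$ this reads $scs^{-1}=c^M$.

We have obtained a homomorphism from $BS(1,M)=\Z[\frac1M]\rtimes\Z$ to $G$. It is injective on $\Z[\frac1M]$, because $c$ has infinite order. Its kernel therefore centralizes $\Z[\frac1M]$, hence lies in $\Z[\frac1M]$, and so is trivial.
\end{proof}

\begin{remark}
Torsion is essential to our construction. The lamps commute with the fiber $\langle a\rangle$, so a lamp of infinite order would produce a copy of $\Z^2$.
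\end{remark}

\begin{question}
Is the absence of Baumslag-Solitar subgroups a quasi-isometry invariant among finitely presented groups? Among torsion free groups?
\end{question}

\begin{question}
Can a finitely generated group containing $\Z^2$ be quasi-isometric to one which does not?
\end{question}

\end{document}
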